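\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\U}{\mathbf{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\edge}[1]{\overset{#1}{\text{------}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

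\begin{document}
\title[Finite quasi-quantum groups in positive characteristic]{Finite quasi-quantum groups of diagonal type\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 17B50, 18M20}
\keywords{quasi-quantum group, Nichols algebra, restricted Lie superalgebra}

\begin{abstract}
We classify the finite-dimensional coradically graded pointed Majid algebras of diagonal type in characteristic $p\ge5$ whose Dynkin diagram has no component of type $A_2$ or $A_3$ at $-1$. Nothing is assumed about the group, the associator, the dimension, or generation in degree one. Each algebra is assembled in a unique way from a Nichols algebra, a finite subgroup scheme of a smooth unipotent group attached to its root system, and a restricted Lie superalgebra. The condition on the diagram is sharp: for every excluded diagram we construct an algebra which is not of this form.
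\end{abstract}

\maketitle

\section{Introduction}

Finite-dimensional pointed Majid algebras, the duals of elementary quasi-Hopf algebras, describe the pointed finite tensor categories \cite{EO}. Their classification was begun by Etingof and Gelaki \cite{EG} and by Angiono \cite{An1}. Huang, Liu, Yang and Ye \cite[Theorem 5.8]{HLYY1} settled the connected, coradically graded case of diagonal type. Every such algebra is the bosonization of a Nichols algebra whose diagram is on Heckenberger's list \cite{H}. A parallel result is due to Angiono and Galindo \cite{AG}. The diagonal hypothesis was later removed for abelian groups \cite{HLYY2}, and algebras of finite Gelfand--Kirillov dimension were studied in \cite{Y}. All of this is in characteristic zero.

In characteristic $p>0$ the theorem fails already in rank one, since truncated divided power algebras need not be generated in degree one. See Xiong \cite{X} for recent work on this failure. For the trivial group the problem contains the classification of the graded nilpotent restricted Lie algebras generated in degree one, so a list is out of the question. One can still ask for a classification in terms of Nichols algebras, whose diagrams in characteristic $p$ are studied in \cite{HW,W}, and objects of ordinary Lie theory. The closest earlier results known to us concern pre-Nichols algebras of finite Gelfand--Kirillov dimension in characteristic zero. Angiono \cite{An3} constructed central extensions of Nichols algebras, generalizing those of De Concini and Procesi. For most connected diagrams, such extensions account for all pre-Nichols algebras of finite growth \cite{AS,ACS,AC}. Those papers use Angiono's presentation of Nichols algebras in characteristic zero \cite{An2}, and leave the Cartan types $A$ and $D$ at $-1$ open.

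The present paper gives such a classification for every $p\ge5$ (Theorem \ref{main}). The group and its $3$-cocycle are arbitrary, and $p$ may divide both the order of the group and the dimension of the coinvariant algebra. Three problems have to be solved. The first is to find all central extensions of a Nichols algebra $\B(W)$. They correspond to subgroup schemes of a smooth unipotent group $\U(W)$, whose weights we read off from the Weyl groupoid. The second is to prove that a finite-dimensional pre-Nichols algebra is a central extension when its diagram has no isolated vertex labelled $\pm1$. We use no presentation for this. Instead, the reflections of Heckenberger and Schneider \cite{HS1,HS2} reduce the question to powers of generators and quantum Serre elements. Those are treated by adjoining them to the diagram as new vertices, as in \cite{An2}. The third problem is to restore the isolated vertices. They give rise to a restricted Lie superalgebra, which may act on the other vertices and create new ones.

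The second step fails for exactly two connected diagrams, namely $A_2$ and $A_3$ with all labels $-1$. We prove that the conclusion of the main theorem is false whenever one of them occurs as a component. We do not classify the additional algebras which then arise, and we claim nothing for $p=2,3$.

Section 2 collects preliminaries, and Section 3 the facts on Dynkin diagrams. The first two problems are solved in Section 4. Section 5 contains the classification, and Section 6 the examples, including those which show that it is sharp.

Throughout, $\kk$ is an algebraically closed field of characteristic $p\ge5$, $G$ is a finite group, and $\Phi$ is a normalized $3$-cocycle on $G$ with values in $\kk^*$. We write $\N=\{0,1,2,\dots\}$. Graded objects have finite-dimensional components, and duals are graded duals.

\section{Preliminaries}

\subsection{Majid algebras and bosonization}
Let $M=\bigoplus M_n$ be a finite-dimensional coradically graded pointed Majid algebra with $M_0=(\kk G,\Phi)$. Its coinvariant algebra $R$ is a graded Hopf algebra in the braided category ${}^G_G\mathcal{YD}^\Phi$ of twisted Yetter--Drinfeld modules. It satisfies $R_0=\kk$ and $P(R)=R_1$, where $P$ denotes the primitive elements, and $M\cong R\#\kk G$. Every such $R$ arises in this way. These facts hold in any characteristic; see \cite{AP} and \cite[\S2.3]{HLYY1}. An \emph{isomorphism} of such Majid algebras will be graded and the identity on $M_0$. It is the same thing as a graded isomorphism of the coinvariant Hopf algebras.

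The algebra $M$ is of \emph{diagonal type} if $R_1$ is a direct sum of one-dimensional objects. The condition $P(R)=R_1$ says that $S=R^*$ is generated by $S_1$. So we have to classify finite-dimensional graded Hopf algebras $S$ generated by a diagonal object $V=S_1$.

\subsection{Diagonal objects}\label{diag}
The direct sums of one-dimensional objects form a semisimple braided subcategory $\C\subseteq{}^G_G\mathcal{YD}^\Phi$. It is closed under subquotients, so it contains $S$. The classes of its simple objects form a finite abelian group $A$, written additively, whose elements we call \emph{types}. The self-braiding is a quadratic form $q\colon A\to\kk^*$. The double braiding is the associated bicharacter $b(a,a')=q(a+a')q(a)^{-1}q(a')^{-1}$.

We work in $\C$ and suppress the associativity constraints. All named elements are homogeneous for type and degree. We write $[x,y]$ for the braided commutator, which is $(\ad x)y$ when $x$ is primitive. If $x,y$ are primitive with trivial double braiding, then $[x,y]$ is primitive.

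The \emph{diagram} of $U=\kk x_1\oplus\dots\oplus\kk x_\theta$ has vertices $1,\dots,\theta$ labelled $q_i=q(x_i)$. It has an edge labelled $b_{ij}=b(x_i,x_j)$ whenever $i\ne j$ and $b_{ij}\neq1$. The objects $U$ and $U^*$ have the same diagram. The diagram of $M$ is that of $R_1$.

A type $a$ in the subgroup generated by the types of $U$ is \emph{transparent} (for $U$) if $b(a,x_i)=1$ for all $i$. Then $q(a)=1$ or $-1$, and $a$ is called \emph{even} or \emph{odd} accordingly. A vertex is transparent exactly when it is isolated and labelled $\pm1$. We write $X_\tr$ for the transparent part of an object $X$.

Pointed braided categories are determined by their quadratic forms \cite{JS}. This has two consequences. First, if $b$ is trivial on a subgroup $A_0\subseteq A$, then the objects with types in $A_0$ may be regarded as $A_0$-graded super vector spaces. So Lie superalgebras and group schemes make sense there.

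Second, let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\Z^\theta$. Let $\chi$ be any bicharacter with $\chi(\alpha_i,\alpha_i)=q_i$ and $\chi(\alpha_i,\alpha_j)\chi(\alpha_j,\alpha_i)=b_{ij}$. There is a braided tensor functor from $\Z^\theta$-graded spaces with braiding $\chi$ to $\C$, sending $\alpha_i$ to $\kk x_i$. It identifies the $\Z^\theta$-graded quotients of the tensor algebra $T(U)$ with those of an ordinary tensor algebra of diagonal type; compare \cite[\S4.2]{HLYY1}. For $\Z^\theta$-graded questions we use this model, with any convenient $\chi$.

\subsection{Connected Hopf algebras}
The Hilbert series $h_X$ records degree and type, or the $\Z^\theta$-degree when there is one. The following facts on connected graded Hopf algebras $S$ are standard. The proofs in \cite[\S\S3--4]{MM} of the first two apply to braided Hopf algebras.
\begin{enumerate}
\item[(H1)] A nonzero graded coideal contained in $S^+$ contains a nonzero primitive element. Hence a Hopf algebra map which is injective on $P(S)$ is injective.
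\item[(H2)] $S$ is free over every graded Hopf subalgebra $Z$, so $h_S=h_Zh_{S/Z^+S}$. Dually, let $\pi\colon S\to B$ be a graded Hopf surjection, and let $K=\{s:(\id\otimes\pi)\Delta s=s\otimes1\}$ be the algebra of \emph{coinvariants}. Then $K$ is a left coideal subalgebra stable under $\ad P(S)$, $\ker\pi=K^+S$, and $h_S=h_Kh_B$. The left coinvariants form a right coideal with the same Hilbert series.
\item[(H3)] If $\dim S<\infty$ and $U\subseteq P(S)$, then the Nichols algebra $\B(U)$ is finite-dimensional.
\end{enumerate}
For (H3), filter the subalgebra generated by $U$ by length. Its associated graded algebra maps onto $\B(U)$.

\subsection{Pre-Nichols algebras and reflections}
We allow $U$ to have any grading in positive degrees. A \emph{pre-Nichols algebra} of $U$ is a quotient of $T(U)$ by a graded Hopf ideal contained in $\bigoplus_{n\ge2}U^{\otimes n}$. By (H1) it maps onto $\B(U)$. It is \emph{multigraded} if the ideal is $\Z^\theta$-graded.

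We call $U$, or its diagram, \emph{finite} if $\dim\B(U)<\infty$. Subdiagrams of finite diagrams are finite. Put $N_i=\ord q_i$ if $q_i\ne1$, and $N_i=p$ if $q_i=1$. For $j\ne i$, let $m_{ij}$ be the least $m\ge0$ such that $q_i^mb_{ij}=1$ or $m=N_i-1$. The \emph{local elements at $i$} are
\[
x_i^{N_i},\qquad r_{ij}=(\ad x_i)^{m_{ij}+1}x_j\quad(j\neq i,\ m_{ij}\le N_i-2).
\]
They are primitive in $T(U)$ and vanish in $\B(U)$.

The reflection $R_iU$ has generators $x'_j$ of degrees $\alpha_i'=-\alpha_i$ and $\alpha_j'=\alpha_j+m_{ij}\alpha_i$. We keep the lattice $\Z^\theta$ and its bicharacter fixed, and write $C(U)=\sum\N\alpha_j$ and $C(R_iU)=\sum\N\alpha'_j$. Reflection at $i$ is an involution. It preserves $N_i$, the $m_{ij}$, finiteness and the partition into components. If $U$ is finite, then its Weyl groupoid is finite, and some iterated reflection $U'$ has $C(U')=-C(U)$.

A diagram is of \emph{Cartan type} if all $q_i\neq1$ and $q_i^{m_{ij}}b_{ij}=1$ for all $i\ne j$. It is then unchanged by reflections, and it is finite only if the Cartan matrix with off-diagonal entries $-m_{ij}$ is of finite type. See \cite[Chapters 13--15]{HS2} for these facts. We write $A_n(-1)$ and $D_n(-1)$ for the diagrams of these types with all labels $-1$.

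\begin{proposition}[{\cite{HS1}, \cite[Chapters 12--13]{HS2}}]\label{refl}
There is a braided monoidal isomorphism $\Omega$ from $\Z^\theta$-graded Yetter--Drinfeld modules over $\B(\kk x_i)$ to those over $\B(\kk x_i')$. It changes neither underlying graded spaces nor morphisms. An element has trivial coaction in $\Omega(X)$ if and only if $x_i$ annihilates it in $X$. On modules with trivial action and coaction, $\Omega$ and its monoidal structure are the identity.

For a $\Z^\theta$-graded Hopf algebra $S=K_i\#\B(\kk x_i)$ put $R_iS=\Omega(K_i)\#\B(\kk x_i')$. Then $R_i\B(U)\cong\B(R_iU)$. If $S$ is a multigraded pre-Nichols algebra of $U$ whose local elements at $i$ vanish, then $R_iS$ is a multigraded pre-Nichols algebra of $R_iU$ with the same property.
\end{proposition}

The vanishing condition says that $S$ is a Nichols system at $i$ in the sense of \cite[\S13.5]{HS2}. Since $\Omega$ preserves Hilbert series, in the last situation we have
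\begin{equation}\label{ratio}
h_{R_iS}/h_{\B(R_iU)}=h_S/h_{\B(U)}.
\end{equation}

\section{Generalized Dynkin diagrams in characteristic $p$}

\subsection{Lifting to characteristic zero}
The next lemma contains everything we take from the classification tables. A \emph{chain} $u,v,w$ consists of three vertices with $v$ adjacent to $u$ and $w$, and $u$ not adjacent to $w$.

\begin{lemma}\label{facts}
In a connected finite diagram with at least three vertices the following hold.
\begin{enumerate}
\item[(a)] No vertex is labelled $1$.
\item[(b)] In a triangle the product of the edge labels is $1$, and some vertex is labelled $-1$. If $u$ is the only such vertex, then $q_vb_{uv}=1$ for both other vertices $v$.
\item[(c)] Suppose a chain $u,v,w$ has no vertex labelled $-1$ and is not of Cartan type. Then, for one of its ends, say $w$, the orders of $q_v$ and $q_w$ lie in $\{6,9\}$ and $q_wb_{vw}=1$.
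\item[(d)] Suppose that in a chain $u,v,w$ none of $-q_v$, $q_vb_{uv}$, $q_vb_{vw}$ is $1$. Then $b_{uv}q_vb_{vw}=-1$. Moreover one end, say $u$, has $q_u=-1$ and $q_v^2b_{uv}=1$.
\item[(e)] If $v$ is joined to three pairwise nonadjacent vertices by edges with the same label $e$, then $q_ve=1$.
\item[(f)] A subdiagram $(q)\edge{q^2}(-1)$ has $\ord q\in\{3,4,5\}$.
\item[(g)] There is no cycle of length four, and no vertex has four neighbours. More generally, there is no induced path together with four further vertices each adjacent to exactly one vertex of the path.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex lies in a connected subdiagram with three vertices. Wang \cite{W} classified these diagrams, and in the list for $p>3$ no vertex is labelled $1$. This gives (a), for the diagram and for all its iterated reflections.

Identify the roots of unity in $\kk$ with the complex roots of unity of order prime to $p$. By (a), this changes none of the numbers $m_{ij}$ in any iterated reflection. So the lifted diagram has a finite Weyl groupoid, and \cite{H} applies to it. Statements (b), (c), (d) are contained in \cite[Lemma 9(ii),(i),(vii)]{H}. Statement (e) follows from the lemma on forks in the rank four section of \cite{H}. Statement (f) is read from Table 1, and the first sentence of (g) from Tables 3 and 4.

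For the last assertion, replace the path by the sum of its simple roots, which is a root. This root and the four further simple roots have disjoint supports. By the criterion for subsystems in the rank four section of \cite{H}, they are the basis of an arithmetic root system. Its diagram has a vertex with four neighbours, which is impossible.
\end{proof}

\begin{lemma}\label{two}
Let $q\neq\pm1$. The diagram $(q)\edge{q^2}(-q)$ is not finite, and $(q)\edge{q^2}(q)$ is finite only if $\ord q=3$.
\end{lemma}

\begin{proof}
Both are of Cartan type, and $m_{ij}=N_i-2$ at each vertex. In the first diagram the two orders are $n,2n$ with $n\ge3$ odd, or are equal and at least $4$. So $m_{12}m_{21}\ge4$. In the second, $m_{12}m_{21}\le3$ forces $\ord q=3$.
\end{proof}

\subsection{Twins}
Two distinct vertices are \emph{twins} if their types differ by an even transparent type. Twins $w,w'$ have the same label and the same edges to all other vertices, and $b_{ww'}=q_w^2$.

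\begin{lemma}\label{twins}
\begin{enumerate}
\item Let $w\neq w'$ be nontransparent vertices of a finite diagram whose types differ by a transparent type. Then they are twins, and their label has order $2$ or $3$.
\item A connected finite diagram with two different pairs of twins is $D_4(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $q_{w'}=\pm q_w$ and $b_{ww'}=q_w^2$. If $q_w\ne\pm1$, apply Lemma \ref{two}. Otherwise $w$ and $w'$ have a common neighbour, so neither is labelled $1$ by Lemma \ref{facts}(a).

(2) Suppose first that the pairs $\{a,a'\}$ and $\{k,k'\}$ are disjoint. If $a$ is adjacent to $k$, then $a,k,a',k'$ is a cycle. Otherwise take a shortest path from $a$ to $k$. Its interior avoids $a'$ and $k'$, and each of $a,a',k,k'$ is adjacent to exactly one interior vertex. Both cases contradict Lemma \ref{facts}(g).

So there are three mutual twins. By (1) and Lemma \ref{facts}(b) their label is $-1$. They have a common neighbour $v$, with edge label $e$ say, and $q_ve=1$ by Lemma \ref{facts}(e). After reflection at the three twins, $v$ has label $-q_ve^3=-e^2$ and the edges have label $e^{-1}$. A second use of Lemma \ref{facts}(e) gives $e=-1$, so $q_v=-1$. By Lemma \ref{facts}(g) there is no further vertex.
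\end{proof}

\subsection{Adjoining a Serre element}
The following lemma is a characteristic $p$ form of the analysis of Serre relations in \cite[\S4]{An2}.

\begin{lemma}\label{serre}
Let $W$ have no transparent vertex, and let $m=m_{ij}\le N_i-2$. Suppose that adjoining a vertex $r$ of the type of $r_{ij}$ gives a finite diagram. Then $r$ is transparent and even, $q_i=q_j$, and $N_i=m+2\in\{2,3\}$.
\end{lemma}

\begin{proof}
Put $q=q_i$, $s=q_j$ and $N=N_i$. Then
\begin{equation}\label{labels}
b_{ij}=q^{-m},\qquad b_{ir}=q^{m+2},\qquad b_{jr}=q^{-m(m+1)}s^2,\qquad q_r=q^{m+1}s.
\end{equation}

We first show that $q,s\neq1$. Suppose $u\in\{i,j\}$ is labelled $1$. It has a neighbour $l$ in $W$. By Lemma \ref{facts}(a), its component in the enlarged diagram is $\{u,l\}$. If $l\notin\{i,j\}$, then $m=0$ and $b_{rl}=b_{ul}\neq1$, a contradiction. If $\{u,l\}=\{i,j\}$, then $m\ge1$, so $q\ne1$ and $s=1$. Now $b_{ir}=b_{jr}=1$ gives $q^2=1$, contrary to $N\ge m+2$.

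Suppose that $b_{ir}=b_{jr}=1$. Then $N=m+2$, $b_{ij}=q^2$ and $s=\pm q$. If $m=0$, then $q=s=-1$. If $m\geq1$, then $s=q$ has order $3$ by Lemma \ref{two}. In both cases $q_r=1$. A neighbour of $r$ would be adjacent to $i$ or $j$, contrary to Lemma \ref{facts}(a). So the conclusion holds.

It remains to show that $r$ cannot be adjacent to $i$ or $j$. Suppose it is. If $\{i,j,r\}$ is disconnected, then $m=0$ and exactly one of $q,s$ is $-1$. The other vertex and $r$ then form the first diagram of Lemma \ref{two}. So $\{i,j,r\}$ is connected. Put $m'=N-m-2$. The formulas \eqref{labels} are symmetric under $(j,m)\leftrightarrow(r,m')$.

\emph{Case 1: $m=0$ or $m'=0$.} By symmetry we have the chain $(q)\edge{q^2}(qs)\edge{s^2}(s)$, with $q,s\ne\pm1$. If $qs=-1$, then Lemma \ref{facts}(f), applied at both ends, gives $\ord q=\ord s=4$. The chain is then of affine Cartan type, which is impossible.

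If $qs\neq-1$, the chain is of Cartan type by Lemma \ref{facts}(c), since an end $w$ with $q_wb_{vw}=1$ has label of order $3$. The entries at the ends are $\ord q-2$ and $\ord s-2$. So the two orders are $3,3$ or $3,4$. In the first case $s=q$, and both entries at the middle vertex are $2$. In the second, one entry at the middle vertex is $6$. Neither matrix is of finite type.

\emph{Case 2: $m,m'\ge1$ and $b_{jr}\neq1$.} Here $q\ne-1$. Also $s$ and $q_r$ are not both $-1$, because $q^{m+1}\neq1$. By Lemma \ref{facts}(b) and symmetry, $s=-1$, $m=1$ and $q_rb_{jr}=1$. But \eqref{labels} gives $q_rb_{jr}=-1$.

\emph{Case 3: $m,m'\ge1$ and $b_{jr}=1$.} We have a chain $j,i,r$. Suppose $m,m'\ge2$. Lemma \ref{facts}(d) gives $q^3=-1$, so $N=6$ and $m=m'=2$. It also says that one end is labelled $-1$. The other end is then labelled $1$, which is impossible.

So we may assume $m=1$. Then $s=\pm q$, $q_r=\pm q^3$ and $b_{ir}=q^3$. If $s=q$, the chain is of Cartan type with $m_{ir}m_{ri}=(N-3)(\ord q^3-1)\ge3$, so it is not finite. If $s=-q$, no vertex is labelled $-1$. The products $q_jb_{ij}=-1$ and $q_rb_{ir}=-q^6$ exclude the alternative in Lemma \ref{facts}(c), so the chain is of Cartan type. But $(-q)^{m_{ji}}=q$ forces $m_{ji}\ge3$, so again it is not finite.
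\end{proof}

\section{Central extensions of Nichols algebras}

In this section $W$ is a finite, positively graded object of $\C$ without transparent vertices.

\subsection{The universal central extension}

\begin{definition}
A pre-Nichols algebra $S$ of $W$ is a \emph{central extension} if the algebra $K$ of coinvariants of $\pi\colon S\to\B(W)$ is transparent. Equivalently, $h_S/h_{\B(W)}$ involves only transparent types.
\end{definition}

\begin{lemma}\label{central}
In a central extension, $K$ is a Hopf subalgebra, $[W,K]=0$, and $P(S)=W\oplus P(K)$.
\end{lemma}

\begin{proof}
The space $[W,K]$ lies in $K$ by (H2) and has no transparent part, so it is zero. The map $(\pi\otimes\id)\Delta$ makes $K$ a left $\B(W)$-comodule. Its component $K\to W\otimes K$ vanishes for the same reason. Since $\B(W)^*$ is generated by $W^*$, the coaction is trivial. Thus $K$ lies in the left coinvariants, and equals them by (H2). So $K$ is both a left and a right coideal, and hence a Hopf subalgebra. Finally, $P(\B(W))=W$, and a primitive element of $\ker\pi$ lies in $K$.
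\end{proof}

\begin{proposition}\label{univ}
There is a central extension $\widehat\B(W)$ of which all the others are quotients. It is multigraded. Let $Z(W)$ be its algebra of coinvariants.
\begin{enumerate}
\item The map $\mathfrak a\mapsto\widehat\B(W)/\mathfrak a\widehat\B(W)$ is a bijection from graded Hopf ideals of $Z(W)$ to central extensions. The coinvariants of this quotient are $Z(W)/\mathfrak a$.
\item Let $Q$ be a cocommutative graded Hopf algebra in $\C$ which has trivial double braiding with $W\oplus Q$. A graded action of $Q$ on $W$ induces actions on $\widehat\B(W)$ and $Z(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $B=\B(W)^*\subseteq T(W)^*$. Pre-Nichols algebras are dual to graded Hopf subalgebras $X\supseteq B$ of $T(W)^*$. Their two algebras of coinvariants are dual to $X/B^+X$ and $X/XB^+$. So central extensions correspond to the Hopf subalgebras satisfying
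\begin{equation}\label{X}
X=BX_\tr=X_\tr B.
\end{equation}
The graded subcoalgebras satisfying \eqref{X} are closed under sums and products. Hence there is a largest one, $\widehat X$, and it is a Hopf subalgebra. It is stable under rescaling of the generators, so it is $\Z^\theta$-graded. Put $\widehat\B(W)=\widehat X^*$.

(1) Write $Z=Z(W)$. Since $\widehat\B(W)$ is free over $Z$, the quotient by $\mathfrak a\widehat\B(W)$ contains $Z/\mathfrak a$ and has Hilbert series $h_{Z/\mathfrak a}h_{\B(W)}$. So it is a central extension with coinvariants $Z/\mathfrak a$. Conversely, let $S$ be a central extension and let $Z'=Z/\mathfrak a$ be the image of $Z$ in $S$. Then $S/Z'^+S=\B(W)$, so $h_S=h_{Z'}h_{\B(W)}$. Hence $S=\widehat\B(W)/\mathfrak a\widehat\B(W)$.

(2) The braidings between tensor powers of $W$ are $Q$-linear. So $T(W)^*$ is a module algebra and a module coalgebra, and $B$ is stable. The submodule generated by $\widehat X$ is a subcoalgebra. It is a $B$-bimodule, and it satisfies \eqref{X} because $Q$ preserves transparent parts. So it equals $\widehat X$. The action on $\widehat\B(W)$ commutes with $\pi$, and therefore preserves $Z(W)$.
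\end{proof}

\subsection{The group $\U(W)$}
Let $\Sigma_i(W)\subset\Z^\theta$ be the set of degrees of the transparent local elements at $i$. They are even: this is clear for $x_i^{N_i}$, and follows from Lemma \ref{serre} for $r_{ij}$. Let $\Sigma$ be the union of the sets $\Sigma_i(W')$ over all $i$ and all iterated reflections $W'$ of $W$. Put $\Sigma_+(W)=\Sigma\cap\N^\theta$.

\begin{lemma}\label{exist}
The transparent local elements at $i$ are algebraically independent in $Z(W)$.
\end{lemma}

\begin{proof}
They are primitive and have linearly independent degrees. In the polynomial Hopf algebra on them, the homogeneous primitive elements are the multiples of their $p^n$-th powers. By (H1) it suffices to find, for each of them, a central extension in which it is not nilpotent.

\emph{The element $x_i^{N_i}$.} Transparency gives $q_i\neq1$ and $b_{ij}=q_i^{-m_{ij}}$ for all $j\ne i$. Let $\xi_j$ be the basis of $W^*$ dual to the $x_j$. In the shuffle algebra $T(W)^*$, let $D$ be the span of the words $\xi_i^{(n)}=\xi_i^{\otimes n}$. The element $(\ad\xi_i^{(n)})\xi_j$ is a single word multiplied by $\prod_{k=0}^{n-1}(1-q_i^kb_{ij})$. This is Rosso's formula \cite{Ro} for generic parameters, and it specializes. So the element vanishes for $n>m_{ij}$, and otherwise it lies in $B=\B(W)^*$.

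These elements therefore generate an $\ad D$-stable subalgebra $L\subseteq B$. The algebra $X=LD=DL$ is generated by $D$ and the $\xi_j$, so it is a Hopf subalgebra. Let $D'$ be the span of the $\xi_i^{(nN_i)}$. Then $D=\B(\kk\xi_i)D'=D'\B(\kk\xi_i)$, so $X=BD'=D'B$. Thus $X$ satisfies \eqref{X}, and $x_i$ is not nilpotent in $X^*$.

\emph{The element $r_{ij}$.} Let $\gamma$ be its degree and let $W'=R_iW$. Then $\gamma=\alpha_j'-\alpha_i'$. Since $\gamma$ is even, transparent and part of a basis of $\Z^\theta$, we can choose $\chi$ with $\chi(\gamma,-)=\chi(-,\gamma)=1$. The additive group then acts on $\B(W')$ by $x_i'\mapsto x_i'+tx_j'$, fixing the other generators. Let $D=\bigoplus_n\kk\partial^{(n)}$ be its distribution algebra, with $\deg\partial^{(n)}=n\gamma$. Form the Hopf algebra $F'=\B(W')\rtimes D$.

It is graded by the free monoid on $\alpha_i'$, $\gamma$ and the $\alpha_l'$ with $l\neq i,j$. So $F'=K'\#\B(\kk x_i')$, and $K'_\gamma=\kk\partial^{(1)}$. The projection $F'\to D$ restricts to a surjection $K'\to D$ of Hopf algebras in Yetter--Drinfeld modules, where $D$ has trivial action and coaction. By Proposition \ref{refl}, $F=R_iF'$ contains $\B(W)$, has Hilbert series $h_{\B(W)}/(1-e^\gamma)$, and maps onto $D$ with $W$ in the kernel. Hence the coinvariants of $F^*\to\B(W)^*$ form the polynomial algebra $D^*=\kk[t]$. The subalgebra $S\subseteq F^*$ generated by $W^*$ is therefore a central extension.

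A primitive element of $F$ of degree $\gamma$ lies in $\Omega(K')_\gamma=\kk\partial^{(1)}$ and has trivial coaction. It is zero, because $(\ad x_i')\partial^{(1)}=-x_j'\ne0$. So $F^*_\gamma$ is spanned by products of elements of smaller degrees. In those degrees $F^*$ agrees with $\B(W)^*$, so $t\in S$. In degree $\gamma$ the only relation of the Nichols algebra is $r_{ij}$. Hence $r_{ij}$ is a nonzero multiple of $t$. As $W^*$ and $W$ have the same diagram, we are done.
\end{proof}

\begin{theorem}\label{group}
$Z(W)$ is a polynomial algebra with one even generator of each degree in $\Sigma_+(W)$. Thus $\U(W)=\operatorname{Spec}Z(W)$ is a smooth connected unipotent group of dimension $|\Sigma_+(W)|$.
\end{theorem}

\begin{proof}
Let $W'=R_iW$, and let $Z_i(W)$ be the quotient of $Z(W)$ by the transparent local elements at $i$. Nontransparent local elements vanish in every central extension, by Lemma \ref{central}. So the extension $S$ corresponding to $Z_i(W)$ is the largest one whose local elements at $i$ vanish.

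By \eqref{ratio}, $R_iS$ is a central extension of $\B(W')$. The Hopf subalgebra $Z_i(W)\subseteq K_i$ has trivial action and coaction of $\B(\kk x_i)$, so $\Omega$ leaves it unchanged. It maps trivially to $\B(W')$, and by \eqref{ratio} it is the whole algebra of coinvariants of $R_iS$. This gives a graded surjection $Z_i(W')\to Z_i(W)$. By symmetry it is an isomorphism.

Let $d_W(\gamma)$ be the dimension of $Z(W)^+/(Z(W)^+)^2$ in degree $\gamma$. Define integers $c_W(\gamma)$ by $h_{Z(W)}=\prod_\gamma(1-e^\gamma)^{-c_W(\gamma)}$. Both functions are supported in $C(W)\setminus\{0\}$. The transparent local elements at $i$ are indecomposable in $Z(W)$, because $Z(W)$ vanishes in degrees $n\alpha_i$ with $0<n<N_i$. Using Lemma \ref{exist} and (H2), we obtain
\begin{equation}\label{move}
f_W-\mathbf 1_{\Sigma_i(W)}=f_{W'}-\mathbf 1_{\Sigma_i(W')}\qquad\text{for }f=c\text{ and }f=d.
\end{equation}
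So $c_W-d_W$ is invariant under reflections. It is then also supported in $-C(W)$, and hence is zero. It remains to show that $d_W=\mathbf 1_{\Sigma_+(W)}$.

An element $\gamma\in\Sigma_i(W)$ equals $-N_i\alpha_i'$ or $\alpha_j'-\alpha_i'$. It is not in $C(W')$, so $d_W(\gamma)=1$ by \eqref{move}. Now let $\gamma$ be any degree with $d_W(\gamma)>0$, and follow a sequence of reflections from $C(W)$ to $-C(W)$. The value at $\gamma$ ends at $0$. It can drop only at a step where $\gamma$ lies in the current set $\Sigma_i$, and there it equals $1$. Hence $\gamma\in\Sigma_+(W)$ and $d_W(\gamma)=1$.

For the converse let $\Lambda(W)$ be the set of differences $\alpha_j-\alpha_k$ of twins. We claim that
\[
\varepsilon_W(\gamma)=d_W(\gamma)+d_W(-\gamma)+\mathbf 1_{\Lambda(W)}(\gamma)
\]
is invariant under reflections. By \eqref{move}, we must compare the disjoint unions $\pm\Sigma_i(W)\cup\Lambda(W)$ and $\pm\Sigma_i(W')\cup\Lambda(W')$. The vectors $\pm N_i\alpha_i$ lie in both or in neither. Twins $j,k\neq i$ have $m_{ij}=m_{ik}$, so they remain twins with the same difference. Finally, $\alpha_j+(m_{ij}+1)\alpha_i=\alpha_j'-\alpha_i'$. By Lemmas \ref{serre} and \ref{twins}(1), this vector lies in $\Sigma_i(W)$ if and only if it lies in $\Lambda(W')$. The same holds with $W$ and $W'$ interchanged. This proves the claim.

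On $C(W)$ we have $\varepsilon_W=d_W$. If $\gamma\in\Sigma_+(W)$, then $\gamma\in\Sigma_i(W'')$ for some $i$ and some iterated reflection $W''$. So $d_W(\gamma)=\varepsilon_{W''}(\gamma)=d_{W''}(\gamma)=1$.
\end{proof}

The proof also describes $\Sigma$ directly. It consists of the transparent vectors $N_\beta\beta$, where $\beta$ is a root and $N_\beta$ is defined from $q(\beta)$ as $N_i$ was from $q_i$, and of the differences of twins in iterated reflections of $W$.

Call a closed subgroup scheme $H\subseteq\U(W)$ \emph{homogeneous} if its ideal is homogeneous for degree and type. It need not be $\Z^\theta$-graded. By Proposition \ref{univ}, the finite homogeneous subgroup schemes $H$ correspond to the finite-dimensional central extensions, which we denote by $\B_H(W)$. We have $\dim\B_H(W)=|H|\dim\B(W)$, where $|H|=\dim\mathcal O(H)$.

\subsection{Finite-dimensional pre-Nichols algebras}
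A component of a diagram is \emph{exceptional} if it is
\[
A_2(-1)\colon\ (-1)\edge{-1}(-1)\qquad\text{or}\qquad A_3(-1)\colon\ (-1)\edge{-1}(-1)\edge{-1}(-1).
\]
Reflections preserve the absence of exceptional components and of transparent vertices.

\begin{lemma}\label{local}
Suppose $W$ has no exceptional component, and let $S$ be a finite-dimensional multigraded pre-Nichols algebra of $W$. Every local element $z$ which is nonzero in $S$ is transparent and satisfies $[z,W]=0$.
\end{lemma}

\begin{proof}
By (H3), $W\oplus\kk z$ is finite. If $z=r_{ij}$, it is transparent by Lemma \ref{serre}. If $z=x_i^{N_i}$, its label is $1$, and a neighbour of $z$ would be a neighbour of $i$. So $z$ is transparent by Lemma \ref{facts}(a).

Suppose $a,k$ are nonadjacent and $[x_a,x_k]\neq0$. By Lemma \ref{serre}, both are labelled $-1$ and $\alpha_a+\alpha_k$ is transparent, so they have a common neighbour. Hence generators in different components commute.

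Assume now that $y=[z,x_k]\neq0$. Then $k$ lies in the component of $i$. The element $y$ is primitive. By Lemma \ref{twins}(1) it is a twin of $k$ in the finite diagram $W\oplus\kk y$.

\emph{Case 1: $z=r_{ij}$.} We may assume $k\neq i$. Indeed, for $N_i=2$ we can interchange $i$ and $j$. For $N_i=3$ and $k=i$, the vertices $i,j,y$ would form a triangle with no label $-1$.

Reflect the component of $i$ in $W\oplus\kk y$ at $i$. Then $i,j$ become twins, since $\alpha_j'-\alpha_i'=\deg z$, and $k,y$ remain twins. By Lemma \ref{twins}(2) the reflected component is $D_4(-1)$, and hence so is the original one. The vertex $y$ has a twin, so it is an end. Thus the component of $i$ in $W$ is $A_3(-1)$, which was excluded.

\emph{Case 2: $z=x_i^N$, where $N=N_i$.} Put $q=q_i$. Transparency of $z$ gives $q\neq1$ and $b_{il}=q^{-m_{il}}$ for all $l\ne i$. We have $k\ne i$ and $y=(\ad x_i)^Nx_k$. If $m_{ik}\le N-2$, then $y=0$ by Case 1. So $b_{ik}=q$.

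If $\ord q_k=3$, then $i,k,y$ is a triangle. Lemma \ref{facts}(b) gives $q=-1$ and $q^2q_k^2=1$, which is absurd. So $q_k=-1$, and $k,i,y$ is a chain with both edges labelled $q$. If $q\ne-1$, Lemma \ref{facts}(d) gives both $q^3=-1$ and $q^3=1$. So $q=-1$, and every edge at $i$ is labelled $-1$. A neighbour $l\neq i$ of $k$ would give a cycle $i,k,l,y$. Thus $k$ is labelled $-1$ and its only neighbour is $i$.

We claim that every other neighbour $l$ of $i$ in $W$ is a twin of $k$. Suppose not. Then $[x_k,x_l]=0$ by Lemma \ref{serre}. Also $[x_i^2,x_l]=0$, by the preceding argument applied to $l$. Write $x=x_i$, $a=x_k$, $c=x_l$, and choose $\chi$ so that
\[
\chi(x,a)=\chi(x,c)=\chi(a,c)=\chi(c,a)=1,\qquad\chi(a,x)=\chi(c,x)=-1.
\]
Put $a_1=xa-ax$, $c_1=xc-cx$, $d=ac-ca$ and $u=a_1c_1-c_1a_1$. Then $\Delta a_1=a_1\otimes1+1\otimes a_1+2x\otimes a$, and likewise for $c_1$. Multiplying out gives
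\begin{align*}
\Delta u-u\otimes1-1\otimes u
&=2[x^2,a]\otimes c-2[x^2,c]\otimes a+2x\otimes(xd-dx)-4x^2\otimes d\\
&=2y\otimes c.
\end{align*}

Let $S'$ be the dual of the graded Hopf algebra associated with the coradical filtration of $S$. It is finite-dimensional, and its degree one part is $P(S)^*$. Extend $x_1,\dots,x_\theta,y$ to a homogeneous basis of $P(S)$, and let $\eta,\xi$ be dual to $y,c$. Exactly one of $\eta\xi$ and $\xi\eta$ is nonzero on the class of $u$. So $[\eta,\xi]$ is a nonzero primitive element of $S'$. Apply (H3) and Lemma \ref{serre} to the diagram of $(W\oplus\kk y)^*$. We get that $q_l=-1$ and that $\alpha_k+\alpha_l$ is transparent. Then $i$ is the only neighbour of $l$, so $l$ is a twin of $k$ after all. This proves the claim.

The component of $i$ in $W$ is therefore a star with all labels $-1$. Since $y$ is one more neighbour of $i$, Lemma \ref{facts}(g) shows that $i$ has at most two neighbours in $W$. So the component is exceptional, a contradiction.
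\end{proof}

\begin{theorem}\label{key}
If $W$ has no exceptional component, then every finite-dimensional pre-Nichols algebra of $W$ is $\B_H(W)$ for a unique finite homogeneous subgroup scheme $H\subseteq\U(W)$.
\end{theorem}

\begin{proof}
We must show that such an algebra $S$ is a central extension. Suppose first that $S$ is multigraded. We argue by induction on $\dim S$, for all $W$ at once.

Suppose some local element $z$ is nonzero. By Lemma \ref{local}, $zS$ is a Hopf ideal and the Hopf subalgebra $\kk[z]$ is transparent. We have $h_S=h_{\kk[z]}h_{S/zS}$, and the induction hypothesis applies to $S/zS$.

If all local elements vanish, every $R_iS$ is a pre-Nichols algebra of the same dimension. By \eqref{ratio}, it is a central extension if and only if $S$ is. Follow a sequence of reflections from $C(W)$ to $-C(W)$. If we meet an algebra with a nonzero local element, the previous paragraph applies to it. If not, $h_S/h_{\B(W)}$ is supported in $C(W)\cap-C(W)=\{0\}$, and $S=\B(W)$.

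For general $S$, order $\Z^\theta$ lexicographically, and filter $S$ by the images of $\bigoplus_{\beta\le\gamma}T(W)_\beta$. This is a filtration by graded subobjects, compatible with the product and the coproduct. Since $W$ is a complement of $(S^+)^2$ in $S^+$, the associated graded algebra is a multigraded pre-Nichols algebra of $W$. It has the same Hilbert series as $S$ for degree and type. So $h_S/h_{\B(W)}$ involves only transparent types.
\end{proof}

\section{Classification results}

\subsection{The data}
We write $X(n)$ for the part of degree $n$ of a graded object. For a restricted Lie superalgebra $\s=\s_{\bar0}\oplus\s_{\bar1}$, let $u(\s)$ be its restricted enveloping algebra. It has dimension $p^{\dim\s_{\bar0}}2^{\dim\s_{\bar1}}$, and $P(u(\s))=\s$.

\begin{definition}\label{datum}
A \emph{datum} $\D=(W,H,\s,\rho,\iota)$ over $(G,\Phi)$ consists of the following.
\begin{enumerate}
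\item[(D1)] A positively graded object $W\in\C$, possibly zero, whose diagram is finite and has no transparent vertex.
\item[(D2)] A finite homogeneous subgroup scheme $H\subseteq\U(W)$. We put $\z=P(\mathcal O(H))$. This is an abelian restricted Lie algebra under $z\mapsto z^p$.
\item[(D3)] A finite-dimensional positively graded restricted Lie superalgebra $\s\in\C$ which has trivial double braiding with $W\oplus\s$, and a graded action $\rho$ of $u(\s)$ on $W$. The induced action on $Z(W)$ must preserve the ideal of $H$.
\item[(D4)] A graded $\s$-equivariant embedding $\iota\colon\z\to\s$ of restricted Lie algebras with $\rho\circ\iota=0$.
\end{enumerate}
We further require the generation condition
\begin{enumerate}
\item[(D5)] $W=W(1)+\s W$ and $\s=\s(1)+[\s,\s]+\operatorname{span}\s_{\bar0}^{[p]}+\iota(\z)$.
\end{enumerate}
An isomorphism of data is a pair of graded isomorphisms $W\to W'$ and $\s\to\s'$ respecting all the structure.
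\end{definition}

The smash product $\B_H(W)\rtimes u(\s)$, with the tensor product coalgebra, is a Hopf algebra in $\C$. Define
\[
E(\D)=\bigl(\B_H(W)\rtimes u(\s)\bigr)\big/\bigl(z-\iota(z):z\in\z\bigr),\qquad M(\D)=E(\D)^*\#\kk G.
\]

\begin{lemma}\label{E}
Assume {\rm(D1)--(D4)}. Then $E=E(\D)$ is a graded Hopf algebra containing $\B_H(W)$, with $P(E)=W\oplus\s$ and
\[
\dim E=\dim\B(W)\cdot|H|\cdot p^{\dim\s_{\bar0}-\dim\z}\cdot2^{\dim\s_{\bar1}}.
\]
It is generated in degree one if and only if {\rm(D5)} holds.
\end{lemma}

\begin{proof}
Let $F=\B_H(W)\rtimes u(\s)$ and $\mathfrak k=\{z-\iota(z):z\in\z\}\subseteq P(F)$. By Lemma \ref{central} and (D4), we have $[\mathfrak k,W]=0$ and $[\s,\mathfrak k]\subseteq\mathfrak k$. Also $\mathfrak k$ is abelian and closed under $p$-th powers. So $\mathfrak k$ generates a normal Hopf subalgebra, which is $u(\mathfrak k)$ by (H1). By (H2), $\dim E=\dim F/p^{\dim\z}$.

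Choose an ordered homogeneous basis of a complement $\mathfrak c$ of $\iota(\z)$ in $\s$. The restricted PBW monomials in this basis span a subcoalgebra $L\subseteq u(\s)$, with $P(L)=\mathfrak c$ and $u(\s)=u(\iota\z)L$. The coalgebra map $\B_H(W)\otimes L\to E$ is surjective, and hence bijective by dimension. So $\B_H(W)$ embeds in $E$, and $P(E)=W\oplus\z\oplus\mathfrak c=W\oplus\s$.

Finally, $\z$ lies in the square of the augmentation ideal of $\B_H(W)$. So the defining relations give
\[
E^+/(E^+)^2=W/\s W\ \oplus\ \s\big/\bigl([\s,\s]+\operatorname{span}\s_{\bar0}^{[p]}+\iota(\z)\bigr).
\]
This is concentrated in degree one exactly when (D5) holds.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\kk$ be algebraically closed of characteristic $p\ge5$, let $G$ be a finite group, and let $\Phi$ be a normalized $3$-cocycle on $G$.
\begin{enumerate}
\item For every datum $\D$ over $(G,\Phi)$, $M(\D)$ is a coradically graded pointed Majid algebra of diagonal type with coradical $(\kk G,\Phi)$. Its dimension is
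\[
|G|\cdot\dim\B(W)\cdot|H|\cdot p^{\dim\s_{\bar0}-\dim\z}\cdot2^{\dim\s_{\bar1}}.
\]
Moreover, $M(\D)\cong M(\D')$ if and only if $\D\cong\D'$.
\item Let $M$ be a finite-dimensional coradically graded pointed Majid algebra of diagonal type with coradical $(\kk G,\Phi)$. If its diagram has no exceptional component, then $M\cong M(\D)$ for some datum $\D$.
\item If $V\in\C$ is finite and has an exceptional component, then there is a finite-dimensional coradically graded pointed Majid algebra with $R_1\cong V^*$ which is not isomorphic to any $M(\D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first assertions follow from Lemma \ref{E} and bosonization. The datum is recovered from $E=E(\D)$ as follows. The objects $\s$ and $W$ are the transparent and nontransparent parts of $P(E)$, where transparency refers to $E(1)$. The bracket, the $p$-map and $\rho$ are given by commutators and $p$-th powers in $E$. The subalgebra generated by $W$ is $\B_H(W)$, and this determines $H$. Finally, $\iota$ is the inclusion.

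(2) Let $S=R^*$ and $V=S(1)$, and let transparency refer to $V$. Write $V=V_\tr\oplus V'$. Put $\s=P(S)_\tr$. This is a restricted Lie superalgebra, and it acts on $P(S)$ by commutators. Let $W$ be the submodule generated by $V'$, and let $S_W$ be the Hopf subalgebra generated by $W$. Choose a graded subobject $U\subseteq W$ which maps isomorphically onto $S_W^+/(S_W^+)^2$. Then $V'\subseteq U$, and $S_W$ is a pre-Nichols algebra of $U$.

The type of each vertex of $U$ differs by a transparent type from that of a vertex of $V'$. So $U$ has no transparent vertex. By Lemma \ref{twins}(1), each vertex of $U$ outside $V'$ is a twin of a vertex of $V'$.

Suppose $U$ had an exceptional component. Nontransparent twins lie in the same component, so this component would contain a vertex of $V'$. That vertex is labelled $-1$, so it has a neighbour in $V'$. Its component in $V$ would be a connected subdiagram of $A_3(-1)$ with at least two vertices, and hence exceptional. So $U$ has no exceptional component.

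By Theorem \ref{key}, $S_W=\B_H(U)$ for some $H$. By Lemma \ref{central}, the nontransparent part of $P(S_W)$ is $U$. Hence $W=U$. Let $\rho$ be the action of $\s$ on $W$. The surjection $T(W)\to S_W$ intertwines the induced action with the adjoint action, so the ideal of $H$ is stable. Let $\iota$ be the inclusion $\z\subseteq\s$. Then (D1)--(D4) hold, and there is a Hopf algebra map $E(\D)\to S$ which is the identity on $W\oplus\s$. It is surjective because $V\subseteq W\oplus\s$. It is injective by Lemma \ref{E} and (H1). Since $S$ is generated in degree one, (D5) holds as well.

Part (3) is proved in Subsection \ref{exc}.
\end{proof}

The data with $H=1$, $W=W(1)$ and $\s=\s(1)$ give the bosonized Nichols algebras. These are the counterparts of the algebras in \cite[Theorem 5.8]{HLYY1}. For all other data, $E(\D)$ has a primitive element of degree greater than one, so $R$ is not generated by $R_1$.

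\subsection{Two corollaries}
Without transparent vertices the Lie superalgebra plays no role, and Theorem \ref{key} gives the classification directly.

\begin{corollary}\label{simple}
Let $V\in\C$ be finite and concentrated in degree one, with no transparent vertex and no exceptional component. The isomorphism classes of finite-dimensional coradically graded pointed Majid algebras with $R_1\cong V^*$ correspond bijectively to the $\operatorname{Aut}V$-orbits of finite homogeneous subgroup schemes of $\U(V)$.
\end{corollary}

We can also say exactly when generation in degree one survives in characteristic $p$. Here exceptional components are allowed.

\begin{corollary}
For a finite object $V\in\C$ the following are equivalent.
\begin{enumerate}
\item Every finite-dimensional coradically graded pointed Majid algebra with $R_1\cong V^*$ is generated by group-like and skew-primitive elements.
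\item $V$ has no transparent vertex and $\Sigma_+(V)=\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) says that $\B(V)$ is the only finite-dimensional pre-Nichols algebra of $V$. Assume (2). There is no exceptional component, since a vertex $i$ of one would give $2\alpha_i\in\Sigma_+(V)$. Theorems \ref{group} and \ref{key} now give (1).

If $x$ is a transparent vertex, replace the tensor factor $\B(\kk x)$ of $\B(V)$ by $\kk[x]/(x^{p^2})$ for even $x$, or by $\kk[x]/(x^{2p})$ for odd $x$. If there is no transparent vertex but $\Sigma_+(V)\ne\emptyset$, take $\B_H(V)$ with $H$ the first Frobenius kernel of $\U(V)$. In each case (1) fails.
\end{proof}

\section{Examples}

\subsection{The exceptional diagrams}\label{exc}
We prove Theorem \ref{main}(3) by specializing a Nichols algebra from characteristic zero. Degenerate specializations of type $G_2$ were used in a similar way in \cite{AS}; see also \cite{Le}.

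Let $\zeta$ be a primitive complex $p$-th root of unity, and put $q=-\zeta$. Let $\mathcal O$ be the localization of $\Z[\zeta]$ at $(1-\zeta)$. It is a discrete valuation ring with residue field $\mathbb F_p$. Take a braiding matrix over $\mathcal O$ whose diagram is
\[
(q)\edge{q^{-3}}(q^3)\qquad\text{or}\qquad(-1)\edge{q^{-1}}(q)\edge{q^{-3}}(q^3).
\]
These are of types $G_2$ and $G(3)$, and their Nichols algebras over $\mathbb Q(\zeta)$ are finite-dimensional \cite[Tables 1 and 2]{H}. The $\mathcal O$-subalgebra generated by the $x_i$ is a multigraded Hopf algebra, free over $\mathcal O$. Tensoring with $\kk$ gives a multigraded pre-Nichols algebra $S_0$ with the same Hilbert series. Its diagram is $A_2(-1)$ or $A_3(-1)$ respectively.

Let $x$ and $a$ be the generators labelled $q$ and $q^3$. In characteristic zero, $x^2a$, $xax$ and $ax^2$ are linearly independent. So they are independent in $S_0$, and $[x^2,a]\neq0$.

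Now let $V=V_0\oplus V_1$, where $V_0$ is an exceptional component. By Subsection \ref{diag} we may regard $S_0$ as a pre-Nichols algebra of $V_0$. The double braiding of $V_0$ and $V_1$ is trivial, so $S=S_0\otimes\B(V_1)$ is a finite-dimensional pre-Nichols algebra of $V$. If $S$ were some $E(\D)$, then $x,a\in W$ and $x^2\in\mathcal O(H)$. Lemma \ref{central} would give $[x^2,a]=0$. Hence $S^*\#\kk G$ is not of the form $M(\D)$. \qed

\subsection{The dimension of $\U(W)$}
Let $W$ be of Cartan type, with set of positive roots $\Delta_+$. Every $N_\beta\beta$ is then transparent. If $W$ has no twins, $\dim\U(W)=|\Delta_+|$. This holds in particular when no label has order $2$ or $3$.

Twins give further weights. For $A_2$ at a cube root of unity they are $2\alpha_1+\alpha_2$ and $\alpha_1+2\alpha_2$. So $\dim\U(W)=5$, as in characteristic zero \cite{AS}. For $D_n(-1)$ with $n\ge5$, the differences of twins are the vectors $\pm2\epsilon_i$ in the usual coordinates. Those in $\N^n$ are $2\epsilon_1,\dots,2\epsilon_{n-1}$, so $\dim\U(W)=n^2-1$.

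\subsection{Majid algebras not generated in degree one}
A twisting restricts to the coradical. So $M(\D)$ is genuine, that is, not twist equivalent to a Hopf algebra, whenever $\Phi$ is not a coboundary.

\begin{example}
Let $n\ge2$ be prime to $p$, and let $G=\Z_n$. The formulas of \cite[Lemma 6.2]{HLYY1} give a cohomologically nontrivial $\Phi$ and a one-dimensional $V$ whose label has order $n^2$. Here $\U(V)$ is the additive group. Its finite homogeneous subgroup schemes are the Frobenius kernels. By Corollary \ref{simple}, the finite-dimensional graded Majid algebras with $R_1\cong V^*$ are exactly
\[
\bigl(\kk[x]/(x^{n^2p^r})\bigr)^*\#\kk G,\qquad r\ge0.
\]
They are genuine, of dimension $n^3p^r$. More generally, for any finite $V$ without transparent vertices, the Frobenius kernels of $\U(V)$ give Majid algebras of dimension $|G|\,p^{r|\Sigma_+(V)|}\dim\B(V)$.
\end{example}

\begin{example}
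The action $\rho$ cannot be omitted from the data. Let $x$ have degree one and a label of order $3$, and let $y$ have the same type and degree two. Then $W=\kk x\oplus\kk y$ is of Cartan type $A_2$. Let $\s=\kk\partial$, with $\partial$ of trivial type and degree one, and $\partial^{[p]}=0$. Put $\rho(\partial)x=y$, $\rho(\partial)y=0$ and $H=1$. Then $E(\D)$ has dimension $27p$. It is generated by $V=\kk x\oplus\kk\partial$, whose Nichols algebra has dimension only $3p$.
\end{example}

\end{document}
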